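\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lat}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\gAut}{gAut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Rigid lattices of intermediate subfactors and a conjecture of Xu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Xu's subfactor generalization of the Aschbacher--Guralnick conjecture. It bounds the number of minimal (or maximal) intermediate subfactors of an irreducible subfactor, counted up to generalized automorphisms, by the number $c$ of irreducible representations of the second higher relative commutant. We construct finite depth subfactors whose lattices have many minimal elements and no non-trivial index preserving automorphism. The first of them has index $1800$, $c=12$ and $22$ minimal intermediate subfactors. We show that no polynomial in $c$ is an upper bound, in either the minimal or the maximal case, and that the conjecture fails even for subfactors coming from solvable groups.
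\end{abstract}

\maketitle

\section{Introduction}

Since Jones introduced the index \cite{Jo}, an inclusion of II$_1$ factors of finite index has been regarded as a quantum analogue of a finite group. Let $N\subset M$ be such an inclusion, and assume that it is irreducible, that is, $N'\cap M=\mathbb{C}$. Its intermediate subfactors form a lattice $\Lat(N\subset M)$, which is finite by work of Popa and Watatani \cite{Po,Wa}. An intermediate subfactor is called minimal (or maximal) if it is so among those different from $N$ and $M$.

If a finite group $G$ acts outerly on the hyperfinite II$_1$ factor $R$, then $\Lat(R^G\subset R)$ is the subgroup lattice of $G$ turned upside down. Counting problems for maximal subgroups thus become counting problems for minimal intermediate subfactors. Xu proposed to study these problems for arbitrary subfactors. One of them is Wall's conjecture \cite{Wal}, that $G$ has fewer than $|G|$ maximal subgroups. Guralnick and Xu proved its subfactor version for subfactors coming from solvable groups \cite{GX}, although Wall's conjecture is false in general \cite{GHPS}. Another is the following conjecture, which its authors proved for solvable groups (see \cite{AG1,AG2}). We write $k(G)$ for the number of conjugacy classes of $G$.

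\begin{conjecture}[Aschbacher--Guralnick]\label{conj:AG}
A finite group $G$ has fewer than $k(G)$ conjugacy classes of maximal subgroups.
\end{conjecture}

Let $N\subset M\subset M_1$ be the basic construction, and put
\[
c(N\subset M)=\dim Z(N'\cap M_1),
\]
the number of irreducible representations of $N'\cap M_1$. Since $c(R^G\subset R)=k(G)$, it is natural to ask whether $c(N\subset M)$ bounds the number of conjugacy classes of minimal intermediate subfactors. With conjugacy given by automorphisms of $M$ fixing $N$, Xu obtained a negative answer from the Goodman--de la Harpe--Jones subfactors \cite{Xu1}. In \cite{Xu2} he allowed more symmetries. He introduced the generalized automorphism group $\gAut(M|N)$, whose elements act only on the second higher relative commutant and respect its two multiplications. He then made the following conjecture, which we paraphrase in our notation, and verified it for a class of subfactors from conformal field theory.

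\begin{conjecture}[Xu]\label{conj:Xu}
Let $N\subset M$ be an irreducible subfactor of finite index. The number of $\gAut(M|N)$-orbits of minimal (respectively, maximal) intermediate subfactors is at most $c(N\subset M)$.
\end{conjecture}

In this paper we show that both halves of this conjecture are false. The only property of $\gAut(M|N)$ that we use is that it acts on $\Lat(N\subset M)$ preserving inclusions and indices. We call any lattice automorphism that preserves indices a \emph{symmetry}, and we call two intermediate subfactors \emph{similar} if a symmetry takes one to the other. Our examples have too many similarity classes. Hence the conjecture cannot be repaired by any further enlargement of the group that respects inclusions and indices.

Let $p(n)$ denote the number of partitions of $n$. Our main result is:

\begin{theorem}\label{thm:main}
For every odd $n\geq5$ there is an irreducible, finite depth inclusion $N\subset M$ of hyperfinite II$_1$ factors, of index $15\cdot n!$, such that:
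\begin{enumerate}
\item $c(N\subset M)=p(n)+5$;
\item the minimal intermediate subfactors are in bijection with the maximal subgroups of $S_n$;
\item the identity is the only symmetry of $\Lat(N\subset M)$.
\end{enumerate}
Each of these subfactors is a counterexample to Conjecture \ref{conj:Xu}.
\end{theorem}

For $n=5$ this gives $22$ pairwise non-similar minimal intermediate subfactors, while $c=12$. For large $n$ the gap is superpolynomial:

\begin{corollary}\label{cor:growth}
There is a sequence of irreducible finite depth subfactors with $c=c(N\subset M)\to\infty$ for which the number of similarity classes of minimal intermediate subfactors is at least
\[
\exp\Big(\Big(\frac{2}{\pi^2}+o(1)\Big)(\log c)^2\log\log c\Big).
\]
\end{corollary}

Conjecture \ref{conj:AG} and the subfactor version of Wall's conjecture are both theorems for solvable groups. Conjecture \ref{conj:Xu} fails even there:

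\begin{theorem}\label{thm:solvable}
For every prime $\ell\geq5$ there are a finite solvable group $G$ and a subgroup $H$ such that $c(R^G\subset R^H)=(5\ell+17)/2$, while $R^G\subset R^H$ has at least $\ell^2$ similarity classes of minimal intermediate subfactors.
\end{theorem}

For $R^G\subset R$, the maximal half of the problem is trivial, since minimal subgroups are cyclic. In general it also fails by a superpolynomial margin:

\begin{theorem}\label{thm:maximal}
For every $r\geq2$ there is an irreducible finite depth subfactor with at least $2^{r-1}$ similarity classes of maximal intermediate subfactors and with
\[
c(N\subset M)\leq p(4r+10)=e^{O(\sqrt r)}.
\]
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:solvable} come from one construction. We start from a finite group $\Gamma$ and a few subgroups $L_1,\dots,L_t$, and enlarge the subgroup lattice of $\Gamma$ so that every symmetry has to fix each $L_j$. We say that the $L_j$ have been \emph{marked}. Removing symmetry by attaching distinguishable pieces is an old idea, going back to Frucht's work on graphs \cite{Fr}, and the groups we use are close to the generalized wreath products of \cite{BPRS}. The point here is that marking increases $c$ by an amount which depends only on the $L_j$ and their intersections, and not on $\Gamma$ (Theorem \ref{thm:marking}). In $S_n$ it is enough to mark two subgroups of order two.

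The remaining sections are arranged in the following way. In \S\ref{sec:prelim} we translate the problem into group theory. In \S\ref{sec:marking} we give the marking construction. In \S\ref{sec:minimal} we prove Theorem \ref{thm:main}, Corollary \ref{cor:growth} and Theorem \ref{thm:solvable}. In \S\ref{sec:maximal} we prove Theorem \ref{thm:maximal}.

\section{Preliminary}\label{sec:prelim}

Let $N\subset M$ be an irreducible inclusion of II$_1$ factors of finite index $\delta^2$. We refer to \cite{JS} for basic subfactor theory. An intermediate subfactor $P$ gives the projection $e_P\in N'\cap M_1$ of $L^2(M)$ onto $L^2(P)$. With $\tr$ the normalized trace of $M_1$, we have
\begin{equation}\label{eq:eP}
\tr(e_P)=[M:P]^{-1},\qquad P\subset Q\iff e_P\leq e_Q .
\end{equation}
The algebra $N'\cap M_1$ has a second multiplication $x*y$, called the convolution or coproduct. By irreducibility, $x*1=\delta\tr(x)1$. We use the following form of Bisch's characterization of the projections $e_P$.

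\begin{theorem}[\cite{Bi,La,Liu}]\label{thm:Bisch}
A non-zero projection $e\in N'\cap M_1$ equals $e_P$ for some intermediate subfactor $P$ if and only if $e*e$ is a scalar multiple of $e$.
\end{theorem}

\begin{definition}
A \emph{generalized automorphism} of $N\subset M$ is a $*$-automorphism $\alpha$ of $N'\cap M_1$ with $\alpha(x*y)=\alpha(x)*\alpha(y)$ for all $x,y$. A \emph{symmetry} of $\Lat(N\subset M)$ is a lattice automorphism $\varphi$ with $[\varphi(P):N]=[P:N]$ for all $P$.
\end{definition}

\begin{lemma}\label{lem:gaut}
Every generalized automorphism $\alpha$ induces a symmetry $\varphi$ by $\alpha(e_P)=e_{\varphi(P)}$. In particular, the number of orbits in Conjecture \ref{conj:Xu} is at least the corresponding number of similarity classes.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:Bisch}, $\alpha$ permutes the projections $e_P$. It preserves their order, being a $*$-automorphism. Applying $\alpha$ to $x*1=\delta\tr(x)1$ shows that it preserves the trace. Now use \eqref{eq:eP}.
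\end{proof}

All our examples come from a finite group $G$, acting outerly on $R$, and a subgroup $H$. We write $[H,G]$ for the lattice of subgroups between $H$ and $G$. A \emph{symmetry} of $[H,G]$ is a lattice automorphism which preserves the orders of subgroups. Let $c(G,H)$ be the number of distinct irreducible constituents of the permutation character $\Ind_H^G1$. The following is standard.

\begin{proposition}\label{prop:dictionary}
The inclusion $N=R^G\subset M=R^H$ of hyperfinite II$_1$ factors is irreducible, has finite depth and has index $[G:H]$. Moreover:
\begin{enumerate}
\item $K\mapsto R^K$ is an order reversing bijection from $[H,G]$ onto $\Lat(N\subset M)$, and it identifies the symmetries of the two lattices;
\item $c(N\subset M)=c(G,H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first sentence see \cite{JS}. Part (1) is the Galois correspondence \cite{NT,ILP}, together with $[R^K:R^G]=[G:K]$. For (2), recall that $L^2(R)\cong\bigoplus_\pi X_\pi\otimes V_\pi$, where $V_\pi$ runs over the irreducible representations of $G$ and the $X_\pi$ are pairwise inequivalent irreducible $N$-$N$ bimodules. Taking $H$-fixed vectors gives $L^2(M)\cong\bigoplus_\pi X_\pi\otimes V_\pi^H$. Hence
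\[
N'\cap M_1=\End_{N\text{-}N}L^2(M)\cong\bigoplus_\pi\End(V_\pi^H).
\]
By Frobenius reciprocity, the number of non-zero summands is $c(G,H)$.
\end{proof}

Thus minimal intermediate subfactors correspond to maximal subgroups of $G$ that properly contain $H$. Maximal intermediate subfactors correspond to minimal overgroups of $H$ other than $G$.

\section{Marking of subgroups}\label{sec:marking}

Throughout this section $\Gamma$ is a finite group, $L_1,\dots,L_t$ are proper subgroups with
\[
L_1\cap\dots\cap L_t=1,
\]
and $q_1,\dots,q_t$ are distinct odd primes. For $I\subset[t]=\{1,\dots,t\}$ we put $L_I=\bigcap_{j\in I}L_j$, with $L_\emptyset=\Gamma$.

Let $F_j$ be the group of all affine permutations $x\mapsto ux+v$ of $\F_{q_j}$, and let $T_j\leq F_j$ be the stabilizer of $0$. The group $F_j$ is solvable and doubly transitive. Since $q_j$ is odd, $0$ is the only point fixed by $T_j$. So $T_j$ is its own normalizer in $F_j$.

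\begin{definition}\label{def:marking}
Let $A_j$ be the group of all functions $\Gamma/L_j\to F_j$, on which $\Gamma$ acts by $(\gamma f)(x)=f(\gamma^{-1}x)$. Put
\[
A=A_1\times\dots\times A_t,\qquad G=A\rtimes\Gamma .
\]
Let $o_j\in\Gamma/L_j$ be the trivial coset. For $I\subset[t]$ put
\[
A^I=\{a\in A: a_j(o_j)\in T_j\text{ for all }j\in I\}.
\]
The group $L_I$ normalizes $A^I$. For a subgroup $\Lambda\leq L_I$ we define
\[
K(I,\Lambda)=A^I\rtimes\Lambda,\qquad\text{and we put}\qquad H=K([t],1).
\]
\end{definition}

The group $A$ is a direct product of copies of the groups $F_j$, one for each $j$ and each $x\in\Gamma/L_j$. We call this factor the copy of $F_j$ at $x$. It is clear from the definition that
\begin{gather}
K(I,\Lambda)\leq K(I',\Lambda')\iff I\supset I'\text{ and }\Lambda\leq\Lambda',\label{eq:order}\\
[G:K(I,\Lambda)]=[\Gamma:\Lambda]\prod_{j\in I}q_j.\label{eq:index}
\end{gather}

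\begin{proposition}\label{prop:interval}
Every subgroup $K\in[H,G]$ is of the form $K(I,\Lambda)$ with $I\subset[t]$ and $\Lambda\leq L_I$.
\end{proposition}

\begin{proof}
We first determine $K\cap A$. Let $Z_j$ be the group of translations in the copy of $F_j$ at $o_j$, and let $Z=Z_1\cdots Z_t$. Then $A=ZH$, so $K\cap A=(K\cap Z)H$. The groups $Z_j$ have distinct prime orders, so $K\cap Z=\prod_{j\notin I}Z_j$ for some $I\subset[t]$. Therefore $K\cap A=A^I$.

Now let $g=a\gamma\in K$, with $a\in A$ and $\gamma\in\Gamma$, and let $j\in I$. Suppose that $\gamma\notin L_j$. Then $x=\gamma^{-1}o_j$ differs from $o_j$, so the copy of $F_j$ at $x$ lies in $H$. Its conjugate by $g$ is the copy of $F_j$ at $o_j$. This copy would then lie in $K\cap A=A^I$, which is false. So $\gamma\in L_j$.

It follows that $\gamma$ centralizes the copy of $F_j$ at $o_j$. The subgroup $T_j$ of that copy lies in $H$, and its conjugate by $g$ is $a_j(o_j)T_ja_j(o_j)^{-1}$. This conjugate lies in $A^I$, so it equals $T_j$. As $T_j$ is its own normalizer, $a_j(o_j)\in T_j$.

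This holds for every $j\in I$. Hence $a\in A^I\subset K$, and then $\gamma\in K\cap L_I$. We conclude that $K=K(I,K\cap\Gamma)$.
\end{proof}

\begin{proposition}\label{prop:symmetry}
Let $\varphi$ be a symmetry of $[H,G]$. There is a symmetry $\psi$ of the subgroup lattice of $\Gamma$ such that $\psi(L_j)=L_j$ for all $j$ and
\[
\varphi(K(I,\Lambda))=K(I,\psi(\Lambda))\qquad\text{for all }I\subset[t],\ \Lambda\leq L_I .
\]
\end{proposition}

\begin{proof}
Put $H_j=K([t]\setminus\{j\},1)$. Since $L_{[t]}=1$, every $K(I,\Lambda)$ other than $H$ has $I\neq[t]$, and so contains some $H_j$. Thus $H_1,\dots,H_t$ are exactly the minimal overgroups of $H$. The indices $[H_j:H]=q_j$ are distinct, so $\varphi$ fixes every $H_j$. Hence it fixes their join $A=K(\emptyset,1)$ and restricts to a symmetry of $[A,G]$. We define $\psi$ by $\varphi(K(\emptyset,\Lambda))=K(\emptyset,\psi(\Lambda))$.

By \eqref{eq:order}, $K(I,\Lambda)$ fails to contain $H_j$ exactly when $j\in I$. The largest such subgroup is $K(\{j\},L_j)$, which is therefore fixed by $\varphi$. Its join with $A$ is $K(\emptyset,L_j)$, so $\psi(L_j)=L_j$. The formula for $\varphi$ now follows from
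\[
K(I,\Lambda)=K(\emptyset,\Lambda)\cap\bigcap_{j\in I}K(\{j\},L_j).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:count}
We have $c(G,H)=\sum_{I\subset[t]}k(L_I)$.
\end{proposition}

\begin{proof}
By double transitivity, $\Ind_{T_j}^{F_j}1=1+\rho_j$ with $\rho_j$ irreducible and non-trivial. Hence
\[
\Ind_H^A1=\sum_{I\subset[t]}\rho_I,\qquad\text{where}\quad\rho_I(a)=\prod_{j\in I}\rho_j(a_j(o_j)).
\]
Each $\rho_I$ is an irreducible character of $A$. So the constituents of $\Ind_H^G1$ are the irreducible characters of $G$ that lie over some $\rho_I$.

The conjugate of $\rho_I$ by $\gamma\in\Gamma$ is non-trivial exactly on the copies of $F_j$ at $\gamma o_j$ with $j\in I$. Therefore the inertia group of $\rho_I$ is $A\rtimes L_I$, and the characters $\rho_I$ lie in pairwise distinct $G$-orbits. By Clifford's theorem, no irreducible character of $G$ lies over two of them.

The map $a\gamma\mapsto(a_j(o_j))_{j\in I}$ is a homomorphism from $A\rtimes L_I$ to $\prod_{j\in I}F_j$. So $\rho_I$ extends to a character $\tilde\rho_I$ of its inertia group. By Gallagher's theorem and the Clifford correspondence \cite[(6.17), (6.11)]{Is}, the map
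\[
\tau\longmapsto\Ind_{A\rtimes L_I}^G(\tilde\rho_I\,\tau)
\]
is a bijection from the irreducible characters of $L_I$ onto the irreducible characters of $G$ lying over $\rho_I$. There are $k(L_I)$ of these, and summing over $I$ gives the result.
\end{proof}

\begin{theorem}\label{thm:marking}
Let $H\leq G$ be as in Definition \ref{def:marking}, and put $N=R^G$ and $M=R^H$. For $\Lambda\leq\Gamma$ put $P_\Lambda=R^{A\rtimes\Lambda}$. Then:
\begin{enumerate}
\item $[M:N]=q_1\cdots q_t\,|\Gamma|$;
\item $c(N\subset M)=k(\Gamma)+\sum_{\emptyset\neq I\subset[t]}k(L_I)$;
\item the minimal intermediate subfactors are the $P_\Lambda$ with $\Lambda$ a maximal subgroup of $\Gamma$;
\item each symmetry $\varphi$ of $\Lat(N\subset M)$ satisfies $\varphi(P_\Lambda)=P_{\psi(\Lambda)}$ for a symmetry $\psi$ of the subgroup lattice of $\Gamma$ fixing $L_1,\dots,L_t$, and $\psi$ determines $\varphi$.
\end{enumerate}
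If $\Gamma$ is solvable, then so is $G$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dictionary}, statements (1), (2) and (4) follow from \eqref{eq:index}, Proposition \ref{prop:count} and Proposition \ref{prop:symmetry} respectively. If $I\neq\emptyset$, then $K(I,\Lambda)$ is properly contained in the proper subgroup $K(\emptyset,L_I)$ of $G$. So, by Proposition \ref{prop:interval}, every maximal subgroup of $G$ that contains $H$ contains $A$. This gives (3). The last statement holds because $A$ is solvable.
\end{proof}

\section{Number of minimal intermediate subfactors}\label{sec:minimal}

The next lemma is a special case of known results on projectivities of symmetric groups (see \cite{Sch}). We include a short proof.

\begin{lemma}\label{lem:Sn}
Let $n\geq5$ be odd. Every symmetry $\psi$ of the subgroup lattice of $S_n$ is conjugation by an element of $S_n$.
\end{lemma}

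\begin{proof}
Since $n\neq6$, the subgroups of index $n$ in $S_n$ are the point stabilizers. So $\psi$ permutes them. After composing $\psi$ with a conjugation, we may assume that it fixes each of them. We show that $\psi$ is then the identity.

Taking intersections, $\psi$ fixes $\Sym(\Delta)$ for every set $\Delta$ of points. Taking joins, it fixes every Young subgroup. The smallest Young subgroup containing a subgroup $\Lambda$ is the one given by the orbits of $\Lambda$, so $\Lambda$ and $\psi(\Lambda)$ have the same orbits. A subgroup of order two is determined by its orbits. Hence $\psi$ fixes all subgroups of order two, and so all subgroups generated by involutions.

Let $g\in S_n$ have order $d\geq3$. Then $g$ is a product of two involutions. They generate a dihedral group $D$ of order $2d$, and $\psi(D)=D$. Thus $\psi(\langle g\rangle)$ has index two in $D$. Like $\langle g\rangle$, it has at most one subgroup of order two. A subgroup of index two in $D$ other than $\langle g\rangle$ exists only when $d$ is even, and it contains $d/2\geq2$ reflections. Therefore $\psi(\langle g\rangle)=\langle g\rangle$. Every subgroup is the join of its cyclic subgroups, so $\psi$ is the identity.
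\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:marking} with $\Gamma=S_n$, $t=2$, $q_1=3$, $q_2=5$, $L_1=\langle a\rangle$ and $L_2=\langle b\rangle$, where
\[
a=(1\ 2)(3\ 4)\cdots(n-2\ \ n-1),\qquad b=(2\ 3)(4\ 5)\cdots(n-1\ \ n).
\]
The index is $15\cdot n!$, statement (2) holds, and
\[
c(N\subset M)=k(S_n)+k(L_1)+k(L_2)+k(1)=p(n)+5 .
\]

Let $\varphi$ be a symmetry, and let $\psi$ be as in Theorem \ref{thm:marking}(4). By Lemma \ref{lem:Sn}, $\psi$ is conjugation by some $\sigma\in S_n$. Since $\psi$ fixes $L_1$ and $L_2$, the permutation $\sigma$ commutes with $a$ and $b$. Thus $\sigma$ fixes $1$, the only fixed point of $b$. As $\langle a,b\rangle$ is transitive, $\sigma$ fixes every point. So $\psi$ is the identity, and hence so is $\varphi$. This proves (3).

Since $n$ is odd, the stabilizer of any non-empty proper subset of $\{1,\dots,n\}$ is a maximal subgroup of $S_n$. There are $2^{n-1}-1$ such subgroups, and the alternating group gives one more. From $p(5)=7$ and $p(n+1)\leq2p(n)$ we get
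\[
p(n)+5\leq7\cdot2^{n-5}+5<2^{n-1}.
\]
By (2), (3) and Lemma \ref{lem:gaut}, the group $\gAut(M|N)$ has more than $c(N\subset M)$ orbits on the minimal intermediate subfactors.
\end{proof}

\begin{remark}
The maximal subgroups of $S_5$ have orders $60$, $24$, $20$ and $12$, and there are $1$, $5$, $6$ and $10$ of them respectively. So for $n=5$ the index is $1800$ and there are $22$ orbits, while $c(N\subset M)=12$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Take $n=3l$ in Theorem \ref{thm:main}, with $l\geq3$ odd. The stabilizers of the partitions of $\{1,\dots,n\}$ into $l$ triples are distinct maximal subgroups of $S_n$. By Stirling's formula, their number is
\[
\frac{(3l)!}{6^l\,l!}=\exp\Big(\frac23n\log n+O(n)\Big).
\]
By the Hardy--Ramanujan formula \cite{HR}, $\log c=(1+o(1))\pi\sqrt{2n/3}$. Hence
\[
(\log c)^2\log\log c=(1+o(1))\frac{\pi^2}{3}\,n\log n .
\]
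Comparing the two displays gives the result.
\end{proof}

For solvable groups, the geometry of an affine plane takes the place of Lemma \ref{lem:Sn}.

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
Regard $V=\F_{\ell^2}$ as an affine plane over $\F_\ell$. Let $C\leq\F_{\ell^2}^\times$ be the subgroup of order $2(\ell-1)$, and let
\[
\Gamma=\{v\mapsto uv+w: u\in C,\ w\in V\}.
\]
This is a Frobenius group with abelian kernel $V$ and abelian complement $C$. So it is solvable, and
\[
k(\Gamma)=|C|+\frac{\ell^2-1}{|C|}=2(\ell-1)+\frac{\ell+1}{2}.
\]
Since $C\not\subset\F_\ell^\times$, the group $C$ acts irreducibly on $V$ over $\F_\ell$. Hence the point stabilizers $\Gamma_x$, $x\in V$, are $\ell^2$ distinct maximal subgroups of $\Gamma$.

The involutions of $\Gamma$ are the point reflections $s_x(v)=2x-v$. Choose non-collinear points $x_1,x_2,x_3$, and apply Theorem \ref{thm:marking} with $L_j=\langle s_{x_j}\rangle$ and $(q_1,q_2,q_3)=(3,5,7)$. Then $G$ is solvable, and
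\[
c(N\subset M)=k(\Gamma)+3\cdot2+3\cdot1+1=\frac{5\ell+17}{2}.
\]

It remains to show that a symmetry $\psi$ of the subgroup lattice of $\Gamma$ which fixes $L_1,L_2,L_3$ fixes every $\Gamma_x$. There is a permutation $\sigma$ of $V$ with $\psi(\langle s_x\rangle)=\langle s_{\sigma(x)}\rangle$. For distinct points $x,y,z$, the group $\langle s_x,s_y,s_z\rangle$ is generated by $s_x$ and the translations by $2(y-x)$ and $2(z-x)$. Its order is $2\ell$ if the three points are collinear, and $2\ell^2$ if they are not. Thus $\sigma$ is a collineation. By the fundamental theorem of affine geometry, a collineation of the affine plane over a field of odd prime order is an affine map. As $\sigma$ fixes $x_1,x_2,x_3$, it is the identity.

The group $\psi(\Gamma_x)$ has order prime to $\ell$, so it fixes the barycentre of any of its orbits on $V$. It contains $s_x$, whose only fixed point is $x$. Hence $\psi(\Gamma_x)\leq\Gamma_x$, and the two groups are equal because they have the same order. The $\ell^2$ minimal intermediate subfactors $P_{\Gamma_x}$ are therefore pairwise non-similar. Note that $\ell^2>(5\ell+17)/2$ for all $\ell\geq5$.
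\end{proof}

\begin{remark}
These results do not affect Conjecture \ref{conj:AG} itself. Many of the maximal subgroups $A\rtimes\Lambda$ above are conjugate in $G$, so the corresponding subfactors $P_\Lambda$ are isomorphic as extensions of $N$. What distinguishes them is their position inside $M$. We do not know whether $c(N\subset M)$ bounds the number of minimal intermediate subfactors counted up to isomorphism over $N$, with this position forgotten.
\end{remark}

\section{Number of maximal intermediate subfactors}\label{sec:maximal}

The subfactors of \S\ref{sec:marking} have only $t$ maximal intermediate subfactors, so Theorem \ref{thm:maximal} needs another construction. We take $G$ to be a symmetric group and $H$ to be a binary code with few symmetries.

\begin{lemma}\label{lem:pairs}
Let $|\Omega|=n\geq10$. The subgroups of index $\binom n2$ in $\Sym(\Omega)$ are the setwise stabilizers of the two-element subsets of $\Omega$.
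\end{lemma}

\begin{proof}
By \cite[Theorem 5.2B]{DM}, a subgroup $K$ of index less than $\binom n3$, with $n\geq10$, satisfies one of the following:
\begin{enumerate}
\item $n$ is even and $K$ has index $\frac12\binom{n}{n/2}$;
\item $\Alt(\Omega\setminus\Delta)\leq K\leq\Sym(\Delta)\times\Sym(\Omega\setminus\Delta)$ for some $\Delta$ with $|\Delta|\leq2$.
\end{enumerate}
Let $K$ have index $\binom n2$. Since $2n<\binom n2<\frac12\binom n{n/2}$, we are in case (2) with $|\Delta|=2$. Comparing indices gives $K=\Sym(\Delta)\times\Sym(\Omega\setminus\Delta)$.
\end{proof}

Fix $r\geq2$ and put $m=2r+5$. Let $\Omega$ be the disjoint union of two-element sets $\Omega_1,\dots,\Omega_m$, and let $G=\Sym(\Omega)$. The transpositions $\epsilon_i$ of the sets $\Omega_i$ generate a subgroup $E$. We identify $E$ with $\F_2^m$, with basis $\epsilon_1,\dots,\epsilon_m$ and the standard bilinear form. For $1\leq j\leq r$ put
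\[
I_j=\{2j-1,\,2j,\,2j+1\},\qquad w_j=\sum_{i\in I_j}\epsilon_i .
\]
Let $W$ be the span of $w_1,\dots,w_r$, and let $H=W^\perp\leq E$.

If $J\subset[r]$ is non-empty, then $\sum_{j\in J}w_j$ has non-zero coordinates at $2j$ for each $j\in J$, at $2\min J-1$ and at $2\max J+1$. So the $w_j$ are linearly independent, and they are the only non-zero vectors of $W$ with at most three non-zero coordinates. Also, every vector of $W$ vanishes at the last four coordinates.

Let $G_i$ be the setwise stabilizer of $\Omega_i$ in $G$, and put $G_I=\bigcap_{i\in I}G_i$ for $I\subset[m]$.

\begin{lemma}\label{lem:triples}
Let $I\subset[m]$ with $|I|=3$. Then $G_I$ has a subgroup of index two containing $H$ if and only if $I=I_j$ for some $j$. In that case there is exactly one such subgroup $B_j$, and $B_j\cap E=w_j^\perp$.
\end{lemma}

\begin{proof}
We have $G_I=\F_2^I\times\Sym\big(\bigcup_{i\notin I}\Omega_i\big)$. A homomorphism $G_I\to\F_2$ is the sum of a linear form on the first factor and a multiple of the parity map on the second. Restriction to $E$ identifies these homomorphisms with the vectors $w\in\F_2^m$ whose coordinates outside $I$ are all equal. The kernel contains $H$ exactly when $w\in H^\perp=W$.

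At least one of the last four coordinates lies outside $I$. So a vector of $W$ which is constant outside $I$ is supported in $I$. If it is non-zero, it equals some $w_j$, and then $I=I_j$. Conversely, $w_j$ defines such a homomorphism on $G_{I_j}$, and its kernel meets $E$ in $w_j^\perp$.
\end{proof}

\begin{proposition}\label{prop:code}
Every symmetry of $[H,G]$ fixes $E$. The symmetries that fix every element of $[H,E]$ form a subgroup of index at most two.
\end{proposition}

\begin{proof}
No $\epsilon_i$ lies in $W=H^\perp$, so the orbits of $H$ on $\Omega$ are the sets $\Omega_i$. By Lemma \ref{lem:pairs}, the members of $[H,G]$ of index $\binom{2m}2$ in $G$ are exactly $G_1,\dots,G_m$. Thus a symmetry $\varphi$ satisfies $\varphi(G_i)=G_{\sigma(i)}$ for some permutation $\sigma$ of $[m]$. It follows that $\varphi(G_I)=G_{\sigma(I)}$ for all $I$. In particular, $\varphi$ fixes $E=G_{[m]}$.

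By Lemma \ref{lem:triples}, there is a permutation $\theta$ of $[r]$ with $\sigma(I_j)=I_{\theta(j)}$ and $\varphi(B_j)=B_{\theta(j)}$. The sets $I_j$ and $I_{j'}$ meet exactly when $|j-j'|\leq1$. So $\theta$ is the identity or the reversal $j\mapsto r+1-j$. The map $\varphi\mapsto\theta$ is a homomorphism, and its kernel has index at most two.

Let $\varphi$ lie in this kernel. The interval $[H,E]$ is the lattice of subspaces of the $\F_2$-vector space $E/H$. So $\varphi$ permutes the non-zero vectors of $E/H$, viewed as one-dimensional subspaces. For distinct non-zero $x$ and $y$, the vector $x+y$ is the third non-zero vector of their span. Hence this permutation is a linear map, and this linear map induces $\varphi$ on $[H,E]$. It preserves each hyperplane $(B_j\cap E)/H=w_j^\perp/H$. A non-zero linear form over $\F_2$ is determined by its kernel, and $w_1,\dots,w_r$ form a basis of the dual of $E/H$. So the linear map is the identity.
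\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
Put $N=R^G$ and $M=R^H$. By Proposition \ref{prop:dictionary},
\[
c(N\subset M)=c(G,H)\leq k(G)=p(2m)=p(4r+10),
\]
which is $e^{O(\sqrt r)}$ by \cite{HR}. Since $\dim E/H=r$, there are $2^r-1$ subgroups $K$ with $H\leq K\leq E$ and $[K:H]=2$. Each of them gives a maximal intermediate subfactor $R^K$. By Proposition \ref{prop:code}, a similarity class contains at most two of these. So they fall into at least $2^{r-1}$ similarity classes.
\end{proof}

\end{document}
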